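\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\mI}{\mathrm{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the phase transition\\ in log-concave Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mX$ be an $n\times d$ matrix with i.i.d.\ log-concave entries. Bubeck and Ganguly showed that the off-diagonal part of $\mX\mX^\top$ is asymptotically Gaussian in total variation when $d\gg n^3\log^2 d$. We give a short proof, which also removes the logarithm: the relative entropy is $O(n^3/d)$ for all $d\ge n$. One change of variables and the logarithmic Sobolev inequality bound the relative entropy of each row by the log-determinant of a sample covariance matrix. That log-determinant is estimated by cutting the sample in two halves.
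\end{abstract}

\section{Introduction}

Fix a probability measure $\mu$ on $\R$ with mean $0$ and variance $1$, and let $\mX\in\R^{n\times d}$ have independent entries of law $\mu$ and rows $X_1,\dots,X_n$. The object of this paper is the law $\cW_{n,d}(\mu)$ of the symmetric matrix
\[
W_{i,j}=\frac{\langle X_i,X_j\rangle}{\sqrt d}\quad (i\ne j),\qquad W_{i,i}=0 .
\]
In statistics, $W$ records the empirical covariances of $n$ variables observed $d$ times. In the study of networks, keeping its large entries produces a random geometric graph with $n$ vertices and latent dimension $d$.

The entries of $W$ are uncorrelated but dependent, and one would like to know how large $d$ must be before no test can see the dependence. For log-concave $\mu$, Bubeck and Ganguly \cite{BG} found the answer to be $n^3$, up to a logarithmic factor. We reprove their theorem by a much shorter argument, in which that factor does not arise.

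\subsection{Main result}

Let $\cG_n$ be the law of the symmetric $n\times n$ matrix with zero diagonal and independent standard Gaussian entries above it. A measure is log-concave if it has a density whose logarithm is concave, the value $-\infty$ being allowed. We write $\TV(\lambda,\nu)=\sup_B|\lambda(B)-\nu(B)|$ and $\ent(\lambda\Vert\nu)=\int\log\frac{d\lambda}{d\nu}\,d\lambda$. Throughout, $\mu$ is log-concave with mean $0$ and variance $1$, and $C$ is a universal constant that may change from line to line.

\begin{theorem}\label{th:tv}
For all $n,d\ge1$,
\begin{equation}\label{eq:tv}
\TV(\cW_{n,d}(\mu),\cG_n)^2\le C\,\frac{n^3}{d}.
\end{equation}
In particular, the distance tends to $0$ when $d/n^3\to\infty$.
\end{theorem}

This contains Theorem 1 of \cite{BG}, which assumes $d/(n^3\log^2d)\to\infty$. Since $\TV^2\le\TV$, it also contains their Theorem 2, which bounds $\TV^2$ by a constant times $(n^3\log^2d+n^2\log^4d)/d+\sqrt{n^3/d}$ when $d\ge Cn^2$. The threshold is sharp, because
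\begin{equation}\label{eq:converse}
\TV(\cW_{n,d}(\mu),\cG_n)\to1\qquad\text{when } d/n^3\to0 .
\end{equation}
This converse is sketched in \cite{BG}, following \cite{BDER}, and we write it out in Section \ref{sec:converse}. Theorem \ref{th:tv} comes from an entropy bound.

\begin{theorem}\label{th:ent}
For all $d\ge n$, one has $\ent(\cW_{n,d}(\mu)\Vert\cG_n)\le Cn^3/d$.
\end{theorem}

Indeed, Pinsker's inequality $\TV^2\le\frac12\ent$ then gives \eqref{eq:tv} for $d\ge n$, and \eqref{eq:tv} is trivial for $d<n$.

\subsection{Related work and ideas of proof}

For Gaussian $\mu$ the Wishart density is explicit. This was used to locate the transition in \cite{BDER,JL}, to describe the critical window in \cite{RR}, and to obtain a nonasymptotic bound like \eqref{eq:tv} in \cite{Mey}. For general entries, Stein's method gives Gaussian approximation in Wasserstein distances \cite{FK,Mik}. The usual passage from a Stein kernel to entropy, the HSI inequality of \cite{LNP}, needs a bound on the Fisher information and loses a logarithm. The recent entropic central limit theorems \cite{DWX,Mai} concern sums of i.i.d.\ vectors with a density, whereas each summand below is supported on a line. We know of no earlier proof of the total variation statement for all log-concave $\mu$ other than that of \cite{BG}.

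That proof has three steps. The chain rule first reduces the problem to the relative entropy of a linear image $AY$ of a vector with i.i.d.\ coordinates. This entropy is then bounded along the Ornstein--Uhlenbeck flow, using the variational formula for Fisher information of \cite{BBN} and an optimization from \cite{ABBN}. Finally, the random matrix $A$ is controlled with net arguments, the large deviation and small ball theorems of Paouris \cite{Pao06,Pao12}, and the covariance estimate of \cite{ALPT}.

We keep the first step (Section \ref{sec:chain}) and replace the other two. In Section \ref{sec:entropy} we write $Y$ as a coordinatewise function of another i.i.d.\ vector $Z$, condition on the component of $Z$ in $\ker A$, and change variables. This device comes from the transport proofs of entropy power inequalities by Rioul \cite{Rio}, Rioul and Zamir \cite{RZ}, and Courtade \cite{Cou}, in which $Z$ is Gaussian. For that choice the derivative of the transport map has mean less than $1$ (unless $\mu$ is Gaussian), and the resulting bound does not vanish as $d\to\infty$. We use instead the moment map of $\mu$, in the sense of Cordero-Erausquin and Klartag \cite{CK}. As Fathi \cite{Fat} observed, the derivative is then the Stein kernel of $\mu$, whose mean is exactly $1$. The Jacobian matrix becomes a sample covariance matrix with mean $\mI$.

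In Section \ref{sec:logdet} we estimate its log-determinant by splitting the sample. One half supplies a small variance while the other, independently, keeps the matrix away from singularity. We have not seen this argument, or Theorem \ref{th:linear} below, in the literature.

Besides basic properties of relative entropy \cite{CT}, we use three classical facts.
\begin{itemize}
\item[(A)] Marginals of log-concave functions are log-concave \cite{Pre}. In particular $x\mapsto\mu((x,\infty))$ is log-concave, and so is the law of $\langle X_1,\theta\rangle$ for each unit vector $\theta$.
\item[(B)] A log-concave density $f$ on $\R$ with mean $0$ and variance $1$ satisfies $f\le1$ and $f(0)\ge1/8$ \cite[Lemma 5.5]{LV}.
\item[(C)] The logarithmic Sobolev inequality \cite{Sta,Gro}, in its Euclidean form: if $U\in\R^k$ has density $e^{-\psi}$, with $\psi$ convex and $C^2$ (the only case we need), then
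\[
-\E\,\psi(U)+\tfrac k2\log(2\pi)\le\tfrac12\,\E|\nabla\psi(U)|^2-k .
\]
\end{itemize}

\section{Reduction to one row via the chain rule}\label{sec:chain}

This step is due to Bubeck and Ganguly. Let $\gamma_k$ denote the standard Gaussian measure on $\R^k$, as well as its density. Write $\ent(R\,|\,V\,\Vert\gamma_k)$ for the relative entropy of the conditional law of $R$ given $V$. Since relative entropy is convex, its expectation can only increase when we condition on more information.

Assume $d\ge n$. For $1\le k<n$, let $A_k$ be the $k\times d$ matrix with rows $X_1/\sqrt d,\dots,X_k/\sqrt d$. It has rank $k$ almost surely, since its entries have a joint density. The matrix $W$ is described by the vectors
\[
R_k=(W_{1,k+1},\dots,W_{k,k+1})^\top=A_kX_{k+1},\qquad 1\le k<n .
\]
Under $\cG_n$ the corresponding vectors are independent with laws $\gamma_k$. As $R_1,\dots,R_{k-1}$ are functions of $A_k$, the chain rule and convexity give
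\begin{align}
\ent(\cW_{n,d}(\mu)\Vert\cG_n)
&=\sum_{k=1}^{n-1}\E\,\ent(R_k\,|\,R_1,\dots,R_{k-1}\,\Vert\gamma_k)\notag\\
&\le\sum_{k=1}^{n-1}\E\,\ent(A_kX_{k+1}\,|\,A_k\,\Vert\gamma_k).\label{eq:chain}
\end{align}
We will show that the $k$-th term is at most $Ck^2/d$.

\section{An entropy bound for linear images}\label{sec:entropy}

Let $J$ be the interior of the support of $\mu$. It is an interval containing $0$, on which the density $f$ of $\mu$ is positive and continuous. For $x\in J$ set
\[
g(x)=\int_x^\infty yf(y)\,dy=-\int_{-\infty}^xyf(y)\,dy,\qquad \tau(x)=\frac{g(x)}{f(x)} .
\]
The function $g$ is positive, tends to $0$ at both ends of $J$, and satisfies $g'(x)=-xf(x)$. The function $\tau$ is the Stein kernel of $\mu$ \cite{Ste}. For a positive definite $k\times k$ matrix $M$, put
\[
\Delta(M)=\Tr M-k-\log\det M .
\]
This function is convex and nonnegative.

\begin{theorem}\label{th:linear}
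Let $A\in\R^{k\times d}$ have rank $k$, let $Y\sim\mu^{\otimes d}$, and let $T=\diag(\tau(Y_1),\dots,\tau(Y_d))$. Then
\[
\ent(AY\Vert\gamma_k)\le\E\,\Delta(ATA^\top).
\]
\end{theorem}

Section \ref{sec:onedim} collects what we need in dimension one, Section \ref{sec:change} proves the theorem, and Section \ref{sec:using} inserts it into \eqref{eq:chain}.

\subsection{From the Stein kernel to the moment map}\label{sec:onedim}

The following facts are essentially known, and on the line they need only calculus.

\begin{lemma}\label{lem:onedim}
Let $\eta\sim\mu$.
\begin{itemize}
\item[(i)] $\E\,\tau(\eta)=1$, $\ \E\,\tau(\eta)^2\le C$, $\ \E\log\tau(\eta)\ge-5$, and $\E\,\eta^4\le C$.
\item[(ii)] There is a probability density $e^{-\phi}$, with $\phi\in C^2(\R)$, whose image under $\phi':\R\to J$ is $\mu$, and such that $\phi''=\tau\circ\phi'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Fubini's theorem on each half-line, $\E\,\tau(\eta)=\int_Jg=\E\,\eta^2=1$. Let $S(x)=\P(\eta>x)$. By (A) the ratio $f/S=-(\log S)'$ is nondecreasing on $J$, so (B) gives $S\le8f$ on $[0,\infty)$. In particular $S(x)\le e^{-x/8}$ there. For $x\ge0$ in $J$, the identity $g(x)=xS(x)+\int_x^\infty S$ and the bounds $S\le8f$ and $f\le1$ yield
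\[
g(x)\le(x+8)S(x)\le(8x+64)f(x),\qquad \tau(x)\ge g(x)\ge\int_x^\infty Sf=\tfrac12S(x)^2 .
\]
Arguing in the same way for $-\eta$, we get $\E\,\eta^4\le C$ and
\begin{equation}\label{eq:tau}
\tfrac12S(x)^2(1-S(x))^2\le\tau(x)\le8|x|+64\qquad(x\in J).
\end{equation}
The upper bound gives $\E\,\tau(\eta)^2\le C$. Since $S(\eta)$ is uniform on $(0,1)$, the lower bound gives $\E\log\tau(\eta)\ge-\log2-4$.

(ii) The map $x\mapsto\int_0^xdt/\tau(t)$ is a $C^1$ diffeomorphism from $J$ onto an open interval $K$. Its inverse $p$ satisfies $p'=\tau\circ p$. Hence $p^{-1}(\eta)$ has density $(f\tau)\circ p=g\circ p$ on $K$, which we call $e^{-\phi}$. From $g'(x)/g(x)=-x/\tau(x)$ we get $\phi'=p$, and so $\phi''=\tau\circ\phi'$. By \eqref{eq:tau} we have $|\phi''|\le8|\phi'|+64$, so Gr\"onwall's lemma shows that $\phi$ is bounded on bounded subsets of $K$. But $\phi\to+\infty$ at both ends of $K$. Therefore $K=\R$.
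\end{proof}

\subsection{A conditional change of variables}\label{sec:change}

We now prove Theorem \ref{th:linear}. We may assume that its right-hand side is finite, so that $\log\det(ATA^\top)$ is integrable. Let $Z\in\R^d$ have density $e^{-\Phi}$, where $\Phi(z)=\sum_{a=1}^d\phi(z_a)$. By Lemma \ref{lem:onedim}(ii) we may take
\[
Y=\nabla\Phi(Z),\qquad\text{and then}\qquad T=\nabla^2\Phi(Z).
\]
Write $Z=A^\top U+V$ with $U\in\R^k$ and $V\in\ker A$. This is an invertible linear change of coordinates. So, given $V=v$, the vector $U$ has density $e^{-\psi}$, where $\psi(u)=\Phi(A^\top u+v)+c(v)$ and $c(v)$ is a normalizing constant. The point of the construction is that
\[
\nabla\psi(U)=AY,\qquad\nabla^2\psi(U)=ATA^\top .
\]
The Hessian of $\psi$ is positive definite everywhere, so $\nabla\psi$ is a $C^1$ diffeomorphism onto its image. Given $V=v$, the vector $AY$ thus has a density $q$ with $q(\nabla\psi(u))=e^{-\psi(u)}/\det\nabla^2\psi(u)$. In other words,
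\[
\log\frac{q(AY)}{\gamma_k(AY)}=\Big(-\psi(U)+\tfrac k2\log(2\pi)\Big)+\tfrac12|AY|^2-\log\det(ATA^\top).
\]
For almost every $v$, each term is conditionally integrable (the first because a log-concave density has finite entropy). By (C), the conditional mean of the first term is at most that of $\frac12|AY|^2-k$. Averaging over $V$ and using convexity,
\[
\ent(AY\Vert\gamma_k)\le\E\,\ent(AY\,|\,V\,\Vert\gamma_k)\le\E|AY|^2-k-\E\log\det(ATA^\top).
\]
Since $\E\,T=\mI$, we have $\E|AY|^2=\Tr(AA^\top)=\E\Tr(ATA^\top)$, and the theorem follows. \qed

\subsection{Using Theorem \ref{th:linear}}\label{sec:using}

Fix $k$, and apply Theorem \ref{th:linear} conditionally on $A=A_k$, with the independent vector $Y=X_{k+1}$. Then
\[
ATA^\top=M_d:=\frac1d\sum_{a=1}^d\xi_a\xi_a^\top,\qquad
\xi_a=\sqrt{\tau(\mX_{k+1,a})}\;(\mX_{1,a},\dots,\mX_{k,a})^\top ,
\]
and the $k$-th term of \eqref{eq:chain} is at most $\E\,\Delta(M_d)$. The vector $\xi_a$ depends only on the $a$-th column of $\mX$, so these vectors are i.i.d. By independence of the entries and Lemma \ref{lem:onedim}(i),
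\begin{equation}\label{eq:moments}
\E\,\xi_1\xi_1^\top=\mI,\qquad
\E\,(\xi_1\xi_1^\top)^2=\E\,\tau(\eta)^2\,\big(k-1+\E\,\eta^4\big)\,\mI\preceq Ck\,\mI,
\end{equation}
where $\preceq$ is the positive semidefinite order. Theorem \ref{th:ent} now follows by summing the next lemma over $k<n$.

\section{A log-determinant estimate}\label{sec:logdet}

\begin{lemma}\label{lem:logdet}
For all $d\ge k$, one has $\E\,\Delta(M_d)\le Ck^2/d$.
\end{lemma}

\begin{proof}
For $m\ge k$ the matrix $M_m=\frac1m\sum_{a\le m}\xi_a\xi_a^\top$ is almost surely positive definite. Put $\delta_m=\E\,\Delta(M_m)$. Leaving out one sample at a time exhibits $M_{m+1}$ as an average of $m+1$ matrices distributed as $M_m$, so $\delta_{m+1}\le\delta_m$ by convexity. We claim that
\begin{equation}\label{eq:claims}
\delta_k\le10k\qquad\text{and}\qquad\delta_{2m}\le\frac{Ck}{m}\,(2k+\delta_m)\quad(m\ge k).
\end{equation}
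This suffices. If $d<2k$, then $\delta_d\le10k\le20k^2/d$. Otherwise take $m=\lfloor d/2\rfloor$, so that $\delta_m\le10k$ and $\delta_d\le\delta_{2m}\le Ck^2/d$.

\medskip\noindent\emph{The square case.}
Let $B$ be the upper left $k\times k$ block of $\mX$, with rows $b_1,\dots,b_k$. Then $|\det B|=D_1\cdots D_k$, where $D_i$ is the distance from $b_i$ to the span of $b_{i+1},\dots,b_k$. Condition on these later rows, and let $\theta_1,\dots,\theta_i$ be an orthonormal basis of their orthogonal complement. By concavity of the logarithm,
\[
\log D_i^2=\log\sum_{j=1}^i\langle b_i,\theta_j\rangle^2\ge\log i+\frac1i\sum_{j=1}^i\log\langle b_i,\theta_j\rangle^2 .
\]
By (A) and (B), each $\langle b_i,\theta_j\rangle$ has conditional density at most $1$, so $\E\log\langle b_i,\theta_j\rangle^2\ge\int_{-1}^1\log(t^2)\,dt=-4$. Hence
\[
\E\log(\det B)^2\ge\log k!-4k\ge k\log k-5k .
\]
Now $\det M_k=k^{-k}(\det B)^2\prod_{a\le k}\tau(\mX_{k+1,a})$ and $\E\Tr M_k=k$. With Lemma \ref{lem:onedim}(i) this gives $\delta_k=-\E\log\det M_k\le10k$.

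\medskip\noindent\emph{Doubling the sample.}
For $\lambda>0$ we have
\[
\lambda-1-\log\lambda=(\lambda-1)^2h(\lambda),\qquad h(\lambda)=\int_0^1\frac{s\,ds}{1-s+s\lambda}.
\]
Since $0\le h(\lambda)\le1/\lambda$, also $h(\lambda)-(\lambda-1)^2h(\lambda)\le2\lambda h(\lambda)\le2$. Summing over the eigenvalues of a positive definite matrix $M$,
\begin{equation}\label{eq:h}
\Delta(M)=\Tr\big[(M-\mI)^2h(M)\big],\qquad\Tr h(M)\le2k+\Delta(M).
\end{equation}
Write $M=M_{2m}=\frac12(P+Q)$, where $P$ and $Q$ are independent copies of $M_m$. Then
\[
(M-\mI)^2\preceq\tfrac12(P-\mI)^2+\tfrac12(Q-\mI)^2,\qquad h(M)\preceq2h(P),\qquad h(M)\preceq2h(Q).
\]
In the first inequality the two sides differ by $\frac14(P-Q)^2$. The second holds because $(1-s)\mI+sM\succeq\frac12((1-s)\mI+sP)$ and inversion reverses the order, and the third is symmetric. The trace of a product of two positive semidefinite matrices is monotone in each factor, so
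\[
\Delta(M)\le\Tr\big[(P-\mI)^2h(Q)\big]+\Tr\big[(Q-\mI)^2h(P)\big].
\]
In each trace the two factors are now independent. The matrix $P-\mI$ is an average of $m$ i.i.d.\ centered matrices, so \eqref{eq:moments} gives
\[
\E\,(P-\mI)^2=\frac1m\big(\E\,(\xi_1\xi_1^\top)^2-\mI\big)\preceq\frac{Ck}{m}\,\mI .
\]
Thus $\delta_{2m}\le\frac{2Ck}{m}\,\E\Tr h(Q)$, and \eqref{eq:h} completes the proof of \eqref{eq:claims}.
\end{proof}

Theorems \ref{th:tv} and \ref{th:ent} are now proved.

\section{Proof of \eqref{eq:converse}}\label{sec:converse}

We use the triangle statistic of \cite{BDER,BG}, namely $N=\sum_{i<j<l}W_{i,j}W_{j,l}W_{i,l}$. Under $\cG_n$ it has mean $0$ and variance $\binom n3$. Under $\cW_{n,d}(\mu)$, the term $t=W_{1,2}W_{2,3}W_{1,3}$ satisfies
\[
\E[t\,|\,X_1,X_2]=\frac{W_{1,2}^2}{\sqrt d},\qquad\E[t\,|\,X_1]=\frac{|X_1|^2}{d^{3/2}},\qquad\E\,t=\frac1{\sqrt d}.
\]
Also $\E\,t^2\le\E\,W_{1,2}^6\le C$, by H\"older's inequality and by expanding the sixth power, since $\mu$ has uniformly exponential tails. Two terms of $N$ are independent given the rows they share, so their covariance is the variance of their common conditional mean. It is therefore $0$, $O(d^{-2})$, $O(d^{-1})$ or $O(1)$ when they share $0$, $1$, $2$ or $3$ rows, respectively. Hence
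\[
\E N=\binom n3\frac1{\sqrt d},\qquad\Var N\le C\Big(\frac{n^5}{d^2}+\frac{n^4}{d}+n^3\Big).
\]
Apply Chebyshev's inequality under both laws to the event $\{N>\frac12\binom n3d^{-1/2}\}$. For $n\ge3$ this gives
\[
1-\TV(\cW_{n,d}(\mu),\cG_n)\le C\Big(\frac1{nd}+\frac1{n^2}+\frac d{n^3}\Big).
\]
If $d/n^3\to0$, then $n\to\infty$ and the right-hand side tends to $0$. \qed

\section{Open problems}

Theorem \ref{th:tv} and \eqref{eq:converse} leave only the window $d/n^3\to c\in(0,\infty)$. For Gaussian Wishart matrices the limiting distance is computed in \cite{RR}. We do not know whether the limit is the same for every log-concave $\mu$.

Bubeck and Ganguly also ask about keeping the diagonal of $\mX\mX^\top$, and about dependent entries within a column. Both questions are studied in Wasserstein distance in \cite{Mik}. Our argument does not settle them in total variation, because \eqref{eq:chain} relies on each new row of $W$ being a linear function of a fresh, independent row of $\mX$.

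\end{document}
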